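# Channels that heat up: capacity within a constant, and when it is bounded

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the channel of Koch, Lapidoth and Sotiriadis, the noise variance is a weighted sum of past input powers. They gave a sufficient condition and a different necessary condition for the capacity to be bounded in the signal-to-noise ratio (SNR). We determine the capacity, with or without feedback, up to an additive constant that depends on neither the weights nor the SNR. This gives a necessary and sufficient condition for arbitrary weights. We make the condition explicit for nonincreasing weights and for weights in $\{0,1\}$. We also find the pre-log for all weights.

## 1. The model and previous results

A *profile* is a bounded nonnegative sequence $(\alpha_\ell)_{\ell\ge1}$. Put $\alpha_0=1$, $\bar\alpha=\sup_{\ell\ge0}\alpha_\ell$, $T_L=\sum_{\ell\ge L}\alpha_\ell$ and $T=T_1$. For a power pattern $p\in[0,\infty)^n$, let
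$$v_k(p)=1+\sum_{j=1}^{k-1}\alpha_{k-j}p_j,\qquad q_k(p)=v_k(p)+p_k.$$
With the ambient noise variance normalized to 1, the channel of [1] is
$$Y_k=x_k+\sqrt{v_k(x^2)}\,U_k,\qquad x^2=(x_1^2,\dots,x_n^2),$$
under the constraint $\sum_k\mathbb E X_k^2\le nS$. The noise $(U_k)$ is independent of the message, stationary and ergodic. It has mean 0, variance 1 and differential entropy rate $h>-\infty$. Put $\Delta=\frac12\log(2\pi e)-h\ge0$, so that $\Delta=0$ for white Gaussian noise.

Let $C(S)$ and $C_{\rm FB}(S)$ be the operational capacities without and with feedback. Logarithms are natural. Constants in $O(\cdot)$ are absolute unless a subscript says otherwise.

The high-SNR theorem of [1], with the remark following it, states that
$$\liminf_\ell\frac{\alpha_{\ell+1}}{\alpha_\ell}>0\ \Rightarrow\ \sup_S C_{\rm FB}(S)<\infty,\qquad \lim_\ell\alpha_\ell^{1/\ell}=0\ \Rightarrow\ \sup_S C(S)=\infty.\tag{1}$$
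The second implication is proved there for weakly mixing noise with a finite fourth moment. The authors give two $\{0,1\}$-valued examples to show the difficulty of finding a condition that is both necessary and sufficient.

To my knowledge, (1) is still the best result for this channel. Koch and Lapidoth [2] proved the same two implications, with the same gap, for multipath fading. Ghourchian et al. [3] studied finiteness of capacity for memoryless signal-dependent noise, and observed that more noise can increase capacity.

## 2. New results

### A formula for every profile

Fix $p\in[0,S]^n$ and put
$$D(p)=\frac12\sum_{k=1}^n\log\frac{q_k(p)}{v_k(p)}.$$
This is the usual sum of rates. Information can also be carried by the orders of magnitude of the $q_k$. To measure it, we count groups of inputs whose powers can be scaled independently.

Call the $2n$ sums $q_k,v_k$ *rows*. Their terms are indexed by *sources* $j\in\{0,\dots,n\}$, where source 0 supplies the constant 1. Let $\pi_F(j)$ be the fraction of row $F$ supplied by source $j$.

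A *scale* is a number $t\in\{2,4,8,\dots\}$. Colour the sources with nonnegative integers. At scale $t$:

- The colouring is *admissible* if source 0, and every $j$ with $p_j>Se^{-t}$, has colour 0.
- A row $F$ is *pure* of colour $a$ if the other colours have total $\pi_F$-mass at most $e^{-t}$. A row that is not pure is *mixed*.
- A nonzero colour is *visible* if some $q_k$ is pure of that colour.

Define
$$N_t(p)=\max_{\text{admissible colourings}}\bigl(\#\text{visible colours}-t\cdot\#\text{mixed rows}\bigr).$$
The constant colouring shows that $N_t\ge0$. Summing over scales, put
$$\Theta(p)=(\log2)\sum_tN_t(p),\qquad \Lambda(S)=\liminf_{n\to\infty}\frac1n\sup_{p\in[0,S]^n}\bigl(D(p)+\Theta(p)\bigr).$$

**Theorem 1.** There is an absolute constant $c$ such that, for every profile and every $S>0$,
$$\Lambda(S)-c(1+\Delta)\le C(S)\le C_{\rm FB}(S)\le\Lambda(S)+c(1+\Delta).$$
In particular, the capacity is bounded if and only if $\sup_S\Lambda(S)<\infty$.

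Thus boundedness depends on neither feedback nor the noise law. The formula is deterministic but still involves an optimization. The remaining results evaluate it.

### An explicit criterion

Call a profile *almost decreasing* if, for some $\kappa$, we have $\alpha_m\le\kappa\alpha_\ell$ whenever $0\le\ell\le m$. This includes all nonincreasing profiles, which [1] identifies as the physically natural ones.

**Theorem 2.** An almost decreasing profile has bounded capacity if and only if there is a sequence $r_\ell\ge1$, with $r_\ell/\ell$ nonincreasing, such that
$$\sum_{\ell\ge L}\frac{\alpha_\ell}{r_\ell}\ge e^{-r_L}\qquad\text{for all }L\ge1.\tag{$\star$}$$
The condition is necessary for every profile.

**Corollary 3.**

(a) Every profile with $\liminf T_L^{1/L}=0$ has unbounded capacity.

(b) An almost decreasing profile with $T=\infty$ has bounded capacity.

(c) Suppose that the profile is almost decreasing and $\sup_\ell \ell^{1+\eta}\alpha_\ell<\infty$ for some $\eta>0$. Then the capacity is bounded if and only if $\liminf\alpha_\ell^{1/\ell}>0$.

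For general nonincreasing profiles, neither of these root tests can replace $(\star)$; see Section 6.3.

### Growth rates

Let $m_n$ be the largest size of a subset of $\{1,\dots,n\}$ containing no $j<k$ with $\alpha_{k-j}>0$. By subadditivity, $\mu=\lim m_n/n$ exists. Finding $\mu$ is Motzkin's problem on sets with missing differences [4]. Also put
$$G(S)=\max_{L\ge1}\frac1{2L}\log\Bigl(1+\frac1{\alpha_L+1/S}\Bigr).$$

**Theorem 4.** The following hold for both $C$ and $C_{\rm FB}$.

(a) For every profile, $C(S)/\log S\to\mu/2$ as $S\to\infty$.

(b) For an almost decreasing profile, $C\le G+\log(1+G)+O_\kappa(1+\Delta)$. If also $\sup_\ell e^{\eta\ell}\alpha_\ell<\infty$ for some $\eta>0$, then $C\ge G-\frac12\log(1+G)-O_\alpha(1+\Delta)$.

(c) For $\alpha_\ell=\rho^\ell$, uniformly in $0<\rho<1$,
$$\sup_SC(S)=\tfrac12\log\tfrac1\rho+\log\bigl(1+\log\tfrac1\rho\bigr)+O(1+\Delta).$$

By (a), any general constant-gap formula must contain Motzkin's problem. For the example $\alpha_\ell=\exp(-b\ell^s)$ with $b>0$ and $s>1$, where [1] proves unboundedness, (b) gives
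$$C(S)\sim\tfrac12b^{1/s}(\log S)^{1-1/s}.$$

### Irregular profiles

For a $\{0,1\}$-valued profile, set $\alpha_\ell=0$ for $\ell<0$. Let $i_n$ be the largest number of pairs $(j_a,k_a)\in\{1,\dots,n\}^2$ such that $\alpha_{k_a-j_b}=1$ exactly when $a=b$. Put $\iota=\liminf i_n/n$. Pairs of the form $(j,j)$ show that $\iota\ge\mu$.

**Theorem 5.**

(a) A $\{0,1\}$-valued profile has bounded capacity if and only if $\iota=0$. The capacity has order $\log\log S$ if $\mu=0<\iota$, and order $\log S$ if $\mu>0$.

(b) Every summable profile lies termwise below a summable profile of unbounded capacity.

By (b), "decay no faster than geometric" does not imply boundedness without some regularity, such as the ratio condition in (1).

## 3. The converse in Theorem 1

We use the duality method of Lapidoth and Moser [5], with Cauchy densities as in [1]. For a nonnegative vector, $|\cdot|$ denotes the sum of its coordinates.

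### 3.1 An output density

Expand $Q(p)=\prod_kq_k(p)=\sum_dc_dp^d$, keeping the monomials with $c_d>0$. Each has $|d|\le n$, so there are at most $\binom{2n}n\le4^n$ of them.

Given $d$, let $A=\{j:d_j>0\}$. For $z\in\mathbb R^A$, let $p=p(z)$ equal $e^{z_j}$ on $A$ and 0 elsewhere. Define
$$f_d(z)=\frac{c_dp^d}{\prod_k\sqrt{q_k(p)v_k(p)}}\,\mathbf 1\{p\in[0,S]^n\},\qquad Z=\sum_d\int f_d(z)\,dz.$$
Here $\mathbb R^\emptyset$ is a point of mass 1. All rows are at least 1, so $1\le Z<\infty$.

**Lemma 6.** Every feedback code, with message $\mathsf M$, satisfies $I(\mathsf M;Y_1^n)\le\log Z+n\Delta+O(n)$.

*Proof.* Let $\phi_s(y)=\sqrt s/(\pi(s+y^2))$. Then $\log\phi_s(y)$ is $\frac12$-Lipschitz in $\log s$. For $m\in\mathbb Z_{\ge0}^n$, put $\nu_k(m)=S\sum_{j\le k}\alpha_{k-j}m_j$. Consider the probability density
$$\Phi(y)=\frac1Z\sum_m2^{-n-|m|}\sum_d\int f_d(z)\prod_k\phi_{q_k(p(z))+\nu_k(m)}(y_k)\,dz.$$

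Given an input $x$, put $\bar p_j=\min(x_j^2,S)$ and $m_j=\lfloor x_j^2/S\rfloor$. Then
$$x_j^2\le\bar p_j+Sm_j\le2x_j^2,\qquad D(x^2)\le D(\bar p)+|m|/2.$$
The second inequality uses $\bar p_j\le x_j^2\le(1+m_j)\bar p_j$.

Choose $d$ with $c_d\bar p^d\ge4^{-n}Q(\bar p)$. For $z$ in the unit cube $\prod_{j\in A}[\log\bar p_j-1,\log\bar p_j]$, the pattern $p=p(z)$ satisfies $p\le\bar p$ and $Q(p)\ge c_dp^d\ge(4e)^{-n}Q(\bar p)$. Hence
$$f_d(z)\ge(4e)^{-n}e^{D(\bar p)},\qquad \sum_k\Bigl|\log\frac{q_k(\bar p)}{q_k(p)}\Bigr|\le n\log(4e).$$
The last bound remains true after adding $\nu_k(m)$ to the numerator and denominator. Also, $q_k(\bar p)+\nu_k(m)$ is within a factor 2 of $q_k(x^2)$. Keeping only this $m$, this $d$ and this cube in $\Phi$, we get
$$\log\Phi(y)\ge D(x^2)-\log Z+\sum_k\log\phi_{q_k(x^2)}(y_k)-O(n+|m|).$$

By Cauchy–Schwarz, $Y_k^2\le q_k(X^2)(1+U_k^2)$. The power constraint gives $\mathbb E|m|\le n$. Therefore
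$$h(Y_1^n)\le-\mathbb E\log\Phi(Y_1^n)\le\log Z+\tfrac12\sum_k\mathbb E\log v_k(X^2)+O(n).$$
Given $\mathsf M$, the sequences $Y_1^{k-1}$ and $U_1^{k-1}$ determine each other, and they determine $X_1^k$. So
$$h(Y_1^n\mid\mathsf M)=h(U_1^n)+\tfrac12\sum_k\mathbb E\log v_k(X^2).$$
Subtract and use $h(U_1^n)\ge nh$. ∎

### 3.2 Reduction to one pattern

Fix $d$ and $p=p(z)\in[0,S]^n$. For $u\in\mathbb R^A$, extended by zero to the other sources, put
$$\psi_F(u)=\log\frac{F(pe^u)F(pe^{-u})}{F(p)^2}=\log\sum_{i,j}\pi_F(i)\pi_F(j)e^{u_i-u_j}\ge0.$$
Let $\Omega=\{u:|u_j|\le\log(S/p_j)\text{ for }j\in A\}$, and define
$$J(z)=\int_\Omega\exp\Bigl(-\tfrac12\sum_F\psi_F(u)\Bigr)du.$$
We use a functional form of the averaging argument that finds a large symmetric subset of a convex body [6]:
$$\Bigl(\int f_d\Bigr)^2=2^{|A|}\iint f_d(z+u)f_d(z-u)\,du\,dz=2^{|A|}\int f_d(z)^2J(z)\,dz.$$
It follows that
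$$\int f_d\le2^n\sup_z f_d(z)J(z).\tag{2}$$

**Lemma 7.** $\log\bigl(f_d(z)J(z)\bigr)\le D(p)+\Theta(p)+O(n)$.

*Proof.* Write $f_d(z)=e^{D(p)}P$, where $P=c_dp^d/Q(p)\le1$. For a vector $b=(b_F)$ of $2n$ positive integers, let
$$\Omega_b=\{u\in\Omega:\psi_F(u)\le b_F\text{ for all }F\}.$$
Then $J\le\sum_be^{n-|b|/2}\operatorname{vol}\Omega_b$. Since $\sum_be^{-|b|/4}=e^{O(n)}$, it suffices to prove
$$\log\operatorname{vol}\Omega_b\le\Theta(p)+|b|/4+\log(1/P)+O(n).\tag{3}$$

*A random tree.* Grow a forest on $A\cup\{0\}$, starting with no edges. Colour the sources by components. The component of 0 and the sources outside $A$ get colour 0. At the successive stages $t=2,4,8,\dots$, apply the following moves, selected by a fixed rule, for as long as possible.

1. If $p_j>Se^{-t}$ and $j$ has nonzero colour, add the edge $\{0,j\}$.
2. If a row $F$ with $b_F\le12t$ is mixed at scale $t$, draw $(i,j)$ from $\pi_F\times\pi_F$ conditioned on having different colours, and add the edge $\{i,j\}$.

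Because of move 1, the process ends with a spanning tree. Let $t_e$ be the stage at which edge $e$ was added. The law of the process does not involve $u$.

Fix $u\in\Omega_b$. In move 1, $|u_j-u_0|\le t$. In move 2, the conditioning event has probability at least $e^{-t}$, since no colour has mass above $1-e^{-t}$. Given the past, we therefore have
$$\mathbb E e^{|u_i-u_j|}\le2e^{t+b_F}\le e^{14t}.$$
By the inequalities of Jensen and Markov, with probability at least $\frac12$,
$$\sum_{e=\{i,j\}}|u_i-u_j|/t_e\le28n.$$
By Fubini, some outcome of the process satisfies this on at least half of the volume of $\Omega_b$. Fix that outcome. Differences along tree edges are volume-preserving coordinates on $\mathbb R^A$, so
$$\operatorname{vol}\Omega_b\le2\frac{(56n)^{|A|}}{|A|!}\prod_et_e\le e^{O(n)}\prod_et_e.$$
Let $k_t$ be the number of nonzero colours after stage $t$. This is also the number of edges with $t_e>t$. Thus
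$$\log\operatorname{vol}\Omega_b\le(\log2)\sum_tk_t+O(n).\tag{4}$$

*Counting colours.* The colouring after stage $t$ is admissible. Say it has $V_t$ visible colours and $M_t$ mixed rows. Each mixed row has $b_F>12t$, so
$$\sum_t(t+1)M_t\le\sum_F\ \sum_{t<b_F/12}\tfrac32t\le|b|/4.$$

Let each row $q_k$ independently draw a source from $\pi_{q_k}$. Then $P$ is the probability that every $j\ge1$ is drawn exactly $d_j$ times. On that event every nonzero colour is drawn. So at least $k_t-V_t-M_t$ pure rows draw outside their own colour. A union bound over sets of rows gives $P\le2^ne^{-t(k_t-V_t-M_t)}$. Since $V_t\le N_t+tM_t$,
$$k_t\le N_t+(t+1)M_t+\frac{n+\log(1/P)}t.$$
Sum over $t$, using $\sum_t1/t=1$, and substitute into (4). This proves (3). ∎

By (2) and Lemma 7, $\log Z\le\sup_p(D+\Theta)+O(n)$. Lemma 6 and Fano's inequality now give the upper bound in Theorem 1.

## 4. Achievability in Theorem 1

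We use greedy (Gilbert–Varshamov) packing. The number of points of $\mathbb Z^n$ within $\ell_1$-distance $r$ of a given lattice point is at most
$$e^{r/8}\Bigl(\sum_{i\in\mathbb Z}e^{-|i|/8}\Bigr)^n=e^{r/8+O(n)}.\tag{5}$$
Write $\log q(p)$ for the vector $(\log q_k(p))_{k\le n}$.

**Lemma 8.** There is $\gamma=O(1+\Delta)$ with the following property. Let $\mathcal P\subset[0,S]^n$. Suppose that $D\ge D_0$ on $\mathcal P$, and that $\|\log q(p)-\log q(p')\|_1>\gamma n$ for distinct $p,p'\in\mathcal P$. Then there is a code without feedback, with all $x_k^2\le S$, of size at least $|\mathcal P|e^{D_0-O(n)}$. Its error probability tends to 0 at a rate depending only on the noise law.

*Proof.* Let $\varphi_n$ be the density of $U_1^n$. The Shannon–McMillan–Breiman theorem for densities [7] gives $n^{-1}\log\varphi_n(U_1^n)\to-h$ almost surely. Together with the ergodic theorem, this shows that
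$$\mathcal U=\{u:\|u\|_2^2\le2n,\ \varphi_n(u)\le e^{n(1-h)}\}$$
has probability tending to 1.

Fix $x$, and put $a_k=x_k/\sqrt{v_k(x^2)}$ and $g(s)=\log(1+s^{-2})$. The ratio $(1+(a+u)^2)/(1+a^2)$ and its reciprocal are both at most $2(1+u^2)$. Therefore
$$\bigl|\log Y_k^2-\log q_k(x^2)\bigr|\le\log2+U_k^2+g(a_k+U_k).$$
The integral $\int e^{-u^2+g(a+u)/4}du$ is bounded uniformly in $a$. Hence
$$\Pr\Bigl(U_1^n\in\mathcal U,\ \sum_kg(a_k+U_k)>\lambda n\Bigr)\le e^{n(3-h-\lambda/4)}\prod_k\int e^{-u^2+g(a_k+u)/4}du\le e^{-n}$$
for a suitable $\lambda=O(1+\Delta)$.

For each $p\in\mathcal P$, use only inputs with $\sqrt{p_k}/2\le x_k\le\sqrt{p_k}$. Then $q_k(x^2)$ is within a factor 4 of $q_k(p)$. With probability tending to 1, uniformly in $x$, the vector $(\log Y_k^2)_k$ is within $\ell_1$-distance $O((1+\Delta)n)$ of $\log q(p)$. For a suitable $\gamma$, this identifies $p$.

Within this box, take the grid $x_k=\sqrt{p_k}/2+i_k\sqrt{v_k(p)}$ with integer $i_k$. It has
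$$\prod_k\Bigl(1+\Bigl\lfloor\tfrac12\sqrt{p_k/v_k(p)}\Bigr\rfloor\Bigr)\ge3^{-n}e^{D(p)}$$
points. By (5), we can keep $e^{D(p)-O(n)}$ of them whose index vectors are more than $4n$ apart in $\ell_1$. On $\mathcal U$,
$$\sum_k|Y_k-x_k|/\sqrt{v_k(p)}\le\sum_k|U_k|<2n,$$
so $x$ is also identified. ∎

Lemma 8 with $D_0=0$ and (5) have the following consequence. If $\lfloor\log q(p)\rfloor$ takes at least $e^{nR-o(n)}$ values on $[0,S]^n$, then
$$C(S)\ge R-O(1+\Delta).\tag{6}$$

Now fix $p\in[0,S]^n$. Choose a maximizing colouring $\chi_t$ at each scale, taking it constant when $N_t=0$. Only finitely many are nonconstant, because admissibility at a large scale forces every source of positive power to have colour 0.

Let $\mathcal V$ be the set of pairs $(t,a)$ with $a$ visible at scale $t$. Let $B_F$ be the sum of the scales at which $F$ is mixed, and put $B=\sum_FB_F$. Then
$$\Theta(p)=(|\mathcal V|-B)\log2.$$

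For $\varepsilon\in\{\pm1\}^{\mathcal V}$, extended by zero to other pairs, define
$$u_j=\frac18\sum_tt\,\varepsilon(t,\chi_t(j)),\qquad p_j^\varepsilon=p_je^{u_j},\qquad w_F=\frac18\sum_{t:\,F\text{ pure}}t\,\varepsilon(t,\chi_t(F)),$$
where $\chi_t(F)$ is the colour of the pure row $F$. If $t$ is the largest scale with $\chi_t(j)\ne0$, then $|u_j|\le t/4$ and $p_j\le Se^{-t}$. So $p^\varepsilon\in[0,S]^n$.

Fix a row $F$. Let $\tau(j)$ be the largest scale at which $F$ is pure and $\chi_t(j)\ne\chi_t(F)$, or 0 if there is none. Then
$$|u_j-w_F|\le B_F/8+\tau(j)/2,\qquad \pi_F(\tau=t)\le e^{-t}.$$
We have $F(p^\varepsilon)/F(p)=\sum_j\pi_F(j)e^{u_j}$. Since $1+\sum_te^{-t/2}<e$ and $1-\sum_te^{-t}>1/e$, it follows that
$$|\log F(p^\varepsilon)-\log F(p)-w_F|\le B_F/8+1.\tag{7}$$

The sum $\sum_k(w_{q_k}-w_{v_k})$ is odd in $\varepsilon$. By (7), at least half of all $\varepsilon$ therefore satisfy
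$$D(p^\varepsilon)\ge D(p)-B/16-n.$$

The map $\varepsilon\mapsto(8w_{q_k})_k\in\mathbb Z^n$ is injective. Indeed, if two sign vectors differ, take a pair $(t,a)$ where they differ with $t$ largest, and a row $q_k$ that is pure of colour $a$ at scale $t$. The smaller scales sum to less than $t$, so they cannot cancel the difference.

By (7), if two of the vectors $\log q(p^\varepsilon)$ are within distance $\gamma n$, their integer vectors are within distance $8\gamma n+2B+16n$. By (5), each sign vector has at most $e^{\gamma n+B/4+O(n)}$ such neighbours. Greedy selection and Lemma 8 give a code whose size has logarithm at least
$$D(p)+|\mathcal V|\log2-\tfrac5{16}B-O((1+\Delta)n)\ge D(p)+\Theta(p)-O((1+\Delta)n).$$
This holds for every $n$ and $p$, which completes the proof of Theorem 1. ∎

## 5. Two bounds on $\Theta$

**Lemma 9.** Let $p\in[0,S]^n$.

(a) The scales $t>\log(e+\bar\alpha S)$ contribute $O(n)$ to $\Theta(p)$. Hence $\Theta(p)\le n\log\log(e+\bar\alpha S)+O(n)$.

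(b) For an almost decreasing profile, $\Theta(p)\le n\log(1+D(p)/n)+O_\kappa(n)$.

*Proof.* (a) If $q_k$ is pure of a nonzero colour, then $q_k\ge e^t$, and that colour has total power at least $(e^t-1)/\bar\alpha$. So $N_t\le n\min\{1,\bar\alpha S/(e^t-1)\}$. Sum over scales.

(b) Put $q_0=1$, regarded as pure of colour 0. Term by term, $v_k\le\kappa q_{k-1}$ and $v_k\le q_k$. Thus
$$\xi_k=\log\frac{\kappa q_{k-1}}{v_k}+\log\frac{q_k}{v_k}$$
is a sum of two nonnegative terms, and $\sum_k\xi_k\le4D+n\log\kappa$.

Suppose $q_{k-1}$ and $q_k$ are pure of different colours. Then $v_k\le e^{-t}(\kappa q_{k-1}+q_k)$, so $\xi_k\ge t-\log2\ge t/2$.

For each visible colour, consider the first $q_k$ that is pure of that colour. Its predecessor is mixed or is pure of another colour. Hence
$$N_t\le\min\{n,(8D+2n\log\kappa)/t\}.$$
Sum over scales. ∎

## 6. The explicit criterion

It is enough to verify $(\star)$ in the weak form
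$$\sum_{\ell\ge L}\alpha_\ell/r_\ell\ge ae^{-br_L}\qquad(L\ge1),\tag{8}$$
with constants $a,b>0$. Indeed, since $r_L\ge1$, a large constant multiple of $r$ then satisfies $(\star)$.

### 6.1 Necessity

Suppose the capacity is bounded. If $T=\infty$, take $r\equiv1$. So assume $T<\infty$.

We use increasing powers followed by silence, a device from [2], and nest it across time scales.

For $R\ge1$, call $(L,R)$ *feasible* if some periodic $p:\mathbb Z\to[0,\infty)$ has a set of *good* times of density at least $1-1/R$. Here $k$ is good if
$$p_k>0,\qquad p_{k-\ell}\le p_k\quad(0\le\ell<L),\qquad \sum_{\ell\ge L}\alpha_\ell p_{k-\ell}\le e^{-R}p_k.$$
Let $R_L\ge1$ be the supremum of the $R$ for which $(L,R)$ is feasible. Constant patterns show that $R_L\to\infty$.

Suppose $(L,R)$ is feasible with $R\ge2$. The good times in some residue class modulo $L$ have density at least $1/(2L)$ in $\mathbb Z$. Set $p$ to zero outside that class, and scale it so that $p_k\ge e^R$ at those good times. At those times $v_k\le2e^{-R}p_k$. Hence $\sup_S\Lambda(S)\ge(R-\log2)/(4L)$.

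By Theorem 1, $R_L/L$ is therefore bounded. So
$$r_\ell=\ell\sup_{W\ge\ell}R_W/W$$
is finite and at least $R_\ell$, and $r_\ell/\ell$ is nonincreasing.

**Claim.** There is $m_0=m_0(T)\ge6$ such that, for integers $m\ge m_0$,
$$\sum_{\ell\ge L}\alpha_\ell/r_\ell\le m^{-3}\quad\Longrightarrow\quad R_L\ge\log(m/2).$$

Let $N\ge L$ be least with $r_N>m^2$. Then $\sum_{L\le\ell<N}\alpha_\ell\le1/m$. There is a feasible pair $(W,R)$ with $W\ge N$ and $R>m^2W/N$. Let $p$ be its pattern.

Define $g$, of period $mW$, by
$$g_k=0\quad(0\le k<W),\qquad g_k=e^{mk/(2N)}\quad(W\le k<mW).$$
Its nonzero values lie in $[1,e^{R/2}]$. Put $p'=gp$.

Let $k$ be good for $p$, with $g_k>0$. For $\ell<W$ we have $p'_{k-\ell}\le e^{-m\ell/(2N)}p'_k$. Splitting the lags at $N$ and $W$ gives
$$\frac1{p'_k}\sum_{\ell\ge L}\alpha_\ell p'_{k-\ell}\le\frac1m+Te^{-m/2}+e^{-R/2}\le\frac2m$$
if $m_0$ is large. These times have density at least $1-m^{-2}-m^{-1}\ge1-1/\log(m/2)$. So $(L,\log(m/2))$ is feasible, which proves the claim.

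For $m=\lceil m_0e^{r_L}\rceil$, the conclusion of the claim is false. Therefore
$$\sum_{\ell\ge L}\alpha_\ell/r_\ell>(2m_0)^{-3}e^{-3r_L},$$
which is (8). ∎

### 6.2 Sufficiency

By Theorem 1 and Lemma 9(b), it suffices to bound $\limsup_n n^{-1}\sup_pD(p)$ independently of $S$.

*Reduction.* Lowering the profile increases $D$. Replace $\alpha_\ell$ by $\min_{0\le j\le\ell}\alpha_j$. This loses at most a factor $\kappa$, so (8) still holds. The profile is now nonincreasing and at most 1.

If it is not summable, put $s_\ell=\sum_{j=0}^\ell\alpha_j$ and lower it again, to $\alpha_\ell/s_\ell^2$. This sequence is nonincreasing. It is summable because $\alpha_\ell/s_\ell^2\le1/s_{\ell-1}-1/s_\ell$. It satisfies (8) with $r=s$, because $s_\ell/\ell$ is nonincreasing and
$$\sum_{\ell\ge L}\frac{\alpha_\ell}{s_\ell^3}\ge\sum_{\ell\ge L}\frac{s_{\ell+1}-s_\ell}{s_\ell^3}\ge\frac1{2s_L^2}.$$
We may thus assume that the profile is nonincreasing, at most 1 and summable, and that it satisfies $(\star)$.

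*Setup.* Extend a nonzero $p\in[0,S]^n$ periodically to $\mathbb Z$. Write $\langle\cdot\rangle$ for the average over $k$ in a period. Put
$$H_L(k)=1+\sum_{\ell\ge0}\alpha_{L+\ell}p_{k-\ell},\qquad P_L(k)=\sum_{0\le\ell<L}p_{k-\ell}.$$
Then $H_L(k)$ is nonincreasing in $L$, and $H_L(k)\ge H_{L+\ell}(k-\ell)$. Define
$$X_L=\Bigl\langle\log\Bigl(1+\frac{P_L(k+L)}{LH_L(k)}\Bigr)\Bigr\rangle,\qquad K=\sup_L\frac{X_L}{r_L}\le\log(1+S).$$
We will bound $K$ by a logarithmic function of itself.

*Step 1: a first-moment bound.* We show that, with $B=4T(2+T)$,
$$\langle p_k/H_L(k)\rangle\le BKe^{4r_L}.\tag{9}$$

For $m>L$, put $y_m(k)=P_{m-L}(k)+mH_L(k)$. For $1\le i\le m-L$,
$$y_m(k+i)\ge p_{k+1}+\dots+p_{k+i}+mH_m(k).$$
Using $(b-a)/b\le\log(b/a)$ and telescoping, we get
$$\sum_{i=1}^{m-L}\frac{p_{k+i}}{y_m(k+i)}\le\log\Bigl(1+\frac{P_m(k+m)}{mH_m(k)}\Bigr).$$
Averaging gives $\langle p_k/y_m(k)\rangle\le K/z_m$, where $z_m=(m-L)/r_m$.

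Let $\omega_m=\alpha_{m-1}-\alpha_m\ge0$ and $\zeta=\sum_{m>L}\omega_mz_m$. Exchanging the order of summation gives
$$\sum_{m>L}\omega_mP_{m-L}(k)\le H_L(k),\qquad \sum_{m>L}m\omega_m\le1+T.$$
Hence $\sum_{m>L}\omega_my_m\le(2+T)H_L$. By Cauchy–Schwarz,
$$\zeta^2\le(2+T)H_L(k)\sum_{m>L}\frac{\omega_mz_m^2}{y_m(k)}.$$
Multiplying by $p_k/H_L(k)$ and averaging yields $\zeta^2\langle p_k/H_L(k)\rangle\le(2+T)K\zeta$.

It remains to bound $\zeta$ below. For $\ell\le m$ we have $r_\ell\ge\max(1,\ell r_m/m)$, so $\sum_{\ell\le m}r_\ell^{-2}\le2m/r_m$. Consequently,
$$\zeta\ge\sum_{m>2L}\frac{\omega_mm}{2r_m}\ge\frac14\sum_{m>2L}\omega_m\sum_{2L\le\ell<m}r_\ell^{-2}=\frac14\sum_{\ell\ge2L}\frac{\alpha_\ell}{r_\ell^2}\ge\frac{e^{-4r_L}}{4T}.$$
The last step uses Cauchy–Schwarz, $(\star)$ and $r_{2L}\le2r_L$. This proves (9).

*Step 2: bounding $K$.* Fix $L$. Put $\lambda=r_L/L$ and $E(k)=\sum_{\ell\ge0}e^{-5\lambda\ell}p_{k-\ell}>0$. Since $H_L(k)\ge H_{L+\ell}(k-\ell)$ and $r_{L+\ell}\le r_L+\lambda\ell$, (9) gives
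$$\langle E/H_L\rangle\le BKe^{4r_L}\sum_{\ell\ge0}e^{-\lambda\ell}\le2LBKe^{4r_L}.$$
Also $e^{5r_L}E(k+L)\ge E(k)+P_L(k+L)$, so
$$1+\frac{P_L(k+L)}{LH_L(k)}\le\frac{e^{5r_L}E(k+L)}{E(k)}\Bigl(1+\frac{E(k)}{LH_L(k)}\Bigr).$$
Take logarithms and average. Periodicity and Jensen's inequality give $X_L\le9r_L+\log(1+2BK)$. Hence
$$K\le9+\log(1+2BK).$$
As $K$ is finite, it is at most a constant $K_0$ depending only on $T$.

Finally, $H_1(k-1)\le v_k(p)+ST_k\le v_k(p)(1+ST_k)$ for $1\le k\le n$. Therefore
$$2D(p)\le nX_1+\sum_{k\le n}\log(1+ST_k)\le nK_0r_1+o(n),$$
uniformly in $p$ for fixed $S$. This proves Theorem 2. ∎

### 6.3 Proof of Corollary 3, and two examples

Condition $(\star)$ implies $T_L\ge e^{-r_1L}$, which gives (a). For (b), take $r\equiv1$.

For (c), suppose first that $\liminf\alpha_\ell^{1/\ell}>0$. Then (8) holds with $r_\ell=\ell$. Conversely, $(\star)$ gives
$$e^{-r_1L}\le T_L\le\kappa M\alpha_L+O_\alpha(M^{-\eta})\qquad(M\ge1).$$
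Taking $M$ to be a large constant times $e^{r_1L/\eta}$ gives an exponential lower bound on $\alpha_L$. ∎

For the examples, let $M_0=1$, $M_i=\lceil e^{iM_{i-1}}\rceil$ and $\alpha_1=1$. Both profiles below are nonincreasing.

- Take $\alpha_\ell=1/M_i$ for $M_{i-1}<\ell\le M_i$. Then $\liminf\alpha_\ell^{1/\ell}=0$, but $T=\infty$, so the capacity is bounded.
- Take $\alpha_\ell=e^{-M_{i-1}}/M_i$ on the same intervals. Then $T_L\ge e^{-2L}/2$, but the capacity is unbounded. Indeed, $T_{M_i+1}\le2e^{-M_i}$, so $(\star)$ would force $\lim r_\ell/\ell\ge1$, and hence $r_\ell\ge\ell$ for all $\ell$. At $L=M_{i-1}+1$, its left side would then be at most $(1+\log M_i)/M_i+2e^{-M_i}$. This is less than $e^{-r_1L}$ for large $i$.

## 7. Proof of Theorem 4

**(a)** Let $S\ge1$. Using power $S$ on a set attaining $m_n$ gives $D\ge\frac12m_n\log S$.

For the upper bound, fix $N$ and let $\beta\le1$ be the least positive number among $\alpha_0,\dots,\alpha_{N-1}$. Consider the possibly empty intervals
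$$I_k=(\log(v_k/\beta),\log p_k]\subset(0,\log S].$$
If $0<k-j<N$ and $\alpha_{k-j}>0$, then $v_k/\beta\ge p_j$, so $I_j$ and $I_k$ are disjoint. Among $N$ consecutive times, each point therefore lies in at most $m_N$ intervals. Since $\log(q_k/v_k)\le|I_k|+\log(2/\beta)$,
$$2D(p)\le\lceil n/N\rceil m_N\log S+n\log(2/\beta).\tag{10}$$
Apply Theorem 1 and Lemma 9(a), and let $n$, then $S$, then $N$ tend to infinity.

**(b)** By the definition of $G$, we have $\alpha_\ell+1/S\ge e^{-2G\ell}$ for all $\ell\ge1$. So for $p\in[0,S]^n$,
$$v_k\ge E_k:=\max\Bigl(1,\max_{j<k}e^{-2G(k-j)}p_j\Bigr).$$
Since $E_{k+1}\ge e^{-2G}\max(E_k,p_k)$, we get $q_k/v_k\le2e^{2G}E_{k+1}/E_k$. Telescoping gives $D\le n(G+1)+\log(1+S)$. Lemma 9(b) and Theorem 1 give the upper bound.

For the lower bound, let $L$ attain $G$ and use power $S$ at the multiples of $L$. Put $M=\lceil2G/\eta\rceil$. At those times,
$$\frac{v_k}S\le\frac1S+\kappa M\alpha_L+O_\alpha(e^{-\eta ML})\le O_\alpha(1+G)\,(\alpha_L+1/S).$$
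Thus $\Lambda\ge G-\frac12\log(1+G)-O_\alpha(1)$.

**(c)** Here $\kappa=1$ and $G\le\frac12\log(2/\rho)$, so (b) gives the upper bound.

For the lower bound we may assume $\rho<1/100$. Take $S=\rho^{-3}$ and $p_k=\rho^{-2}$, and give each source its own colour. Source $k$ supplies all but a fraction $3\rho$ of $q_k$. Source $k-1$ supplies all but a fraction $3\rho$ of $v_k$. Hence $D\ge\frac n2\log\frac1{3\rho}$, and $N_t=n$ for every scale $t\le\log\frac1{3\rho}$. Apply Theorem 1. ∎

## 8. Proof of Theorem 5

The lower bounds signal through orders of magnitude, as in noncoherent fading [5, 8].

**(a)** The case $\mu>0$ is Theorem 4(a). Suppose $\mu=0$ and $S\ge e$. Inequality (10), with $N=n$ and $\beta=1$, gives $D\le n+o(n)$. By Lemma 9(a) and Theorem 1,
$$C_{\rm FB}\le\log\log S+O(1+\Delta).$$
If only the inputs $j_a$ in the definition of $i_n$ are used, then $q_{k_a}=1+p_{j_a}$. So $\lfloor\log q\rfloor$ takes at least $(\log S)^{i_n}$ values. By (6),
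$$C\ge\iota\log\log S-O(1+\Delta).$$

It remains to prove boundedness when $\iota=0$. We claim that $N_t(p)\ge\delta n$ implies $i_n\ge\delta'n$, where $\delta'>0$ depends only on $\delta>0$ and $S$.

At least $\delta n/2$ visible colours contain at most $2/\delta$ sources each. For each of them, choose a pure row $q_k$ of that colour, and the largest term $p_j$ of that colour in the row. Then
$$\delta/4\le\delta q_k/4\le p_j\le S.$$
By pigeonholing, keep a proportion of these pairs $(j,k)$, depending only on $\delta$ and $S$, whose powers $p_j$ are within a factor 2 of each other.

Each retained row contains at most $8/\delta$ retained sources. Join two pairs if the source of one appears in the row of the other. This graph has average degree at most $16/\delta$, so it has an independent set of proportion at least $(1+16/\delta)^{-1}$. That proves the claim.

Fix $S$ and take a subsequence with $i_n=o(n)$. Along it, $N_t=o(n)$ uniformly in $p$ and $t$. Lemma 9(a) then gives $\Theta\le O(n)+o(n)$. Hence $\Lambda(S)=O(1)$.

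**(b)** Let $(\beta_\ell)$ be a summable profile, and put $s_i=e^{-i^2}$. Choose positive integers $L_i\ge2L_{i-1}$ with $\sum_{\ell>L_i}\beta_\ell\le s_{i+1}$. Obtain $\alpha$ by adding $s_i$ to the coefficient at lag $2L_i$, for every $i\ge1$.

Fix $i$, and put $L=L_i$ and $S=1/s_{i+1}$. Transmit only at times $j\equiv1,\dots,L\pmod{3L}$. At time $j+2L$, every earlier transmission has lag greater than $L$. Therefore
$$1\le q_{j+2L}-\alpha_{2L}p_j\le4.$$
We may choose the values $\alpha_{2L}p_j$ independently from $\{e^2,e^4,\dots,e^{2i}\}$ while keeping $p_j\le S$. Different choices give different values of $\lfloor\log q_{j+2L}\rfloor$. By (6), $C(S)\ge\frac13\log i-O(1+\Delta)$, which is unbounded. ∎

**Example.** The profile equal to 1 at even lags and 0 at odd lags has $i_n\le2$, so its capacity is bounded. This is Example 1 of [1]. Now change the single coefficient $\alpha_1$ to 1. We still have $\mu=0$, but the pairs $(2a,2a+1)$ give $\iota\ge\frac12$. The capacity now has order $\log\log S$. So no condition on the tail of the profile alone, such as those in (1), can characterize bounded capacity for all profiles.
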